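# The hyperbolic Brown–York mass converges along every uniformly convex exhaustion

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that the quasilocal mass vector $\frac1{8\pi}\int_\Sigma(H_0-H)X$ converges to the total mass vector of an asymptotically hyperbolic 3-manifold along every exhaustion whose connected boundaries have principal curvatures bounded below by a positive constant. No roundness, centering, or upper curvature bound is assumed. The metric need only satisfy the Chruściel–Herzlich conditions, with two derivatives decaying at any order $\tau>3/2$. This range of $\tau$ is optimal.

## 1. Introduction

Let $\mathbb H=\{x\in\mathbb R^{3,1}:\langle x,x\rangle=-1,\ x^0>0\}$ be hyperbolic space, with metric $b$ and origin $o=(1,0,0,0)$. Put $r=d(o,\cdot)$ and $V=x^0=\cosh r$.

A smooth Riemannian 3-manifold $(M,g)$ is *asymptotically hyperbolic (AH) of order $\tau$* if the complement of a compact set is identified with $\{r>r_0\}\subset\mathbb H$ so that $E=g-b$ satisfies
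$$|E|+|\nabla^bE|+|(\nabla^b)^2E|=O(V^{-\tau}),\qquad V(\mathrm{Scal}_g+6)\in L^1.\tag{1.1}$$
For $\tau>3/2$, Chruściel and Herzlich [CH] define the mass vector $\Upsilon\in\mathbb R^{3,1}$ by requiring, for every linear function $\mathsf f$ on $\mathbb R^{3,1}$,
$$\mathsf f(\Upsilon)=\frac1{16\pi}\lim_{\rho\to\infty}\int_{r=\rho}\mathbb U(\mathsf f,E)(\partial_r)\,d\mu_b,\tag{1.2}$$
where
$$\mathbb U(\mathsf f,E)=\mathsf f(\operatorname{div}_bE-d\operatorname{tr}_bE)-E(\nabla^b\mathsf f,\cdot)+(\operatorname{tr}_bE)\,d\mathsf f .$$

A sphere $\Sigma\subset M$ with Gauss curvature $K>-1$ has an isometric embedding $X:\Sigma\to\mathbb H$, unique up to isometry [P]. Let $H$ and $H_0$ be its mean curvatures in $M$ and in $\mathbb H$. The quasilocal mass vector, motivated by [WY, ST], is
$$\mathbf m(\Sigma,X)=\frac1{8\pi}\int_\Sigma(H_0-H)X\,d\mu .$$

### Previous results

- Kwong and Tam [KT] proved that $\mathbf m\to\Upsilon$ along **coordinate spheres**, for suitably normalized embeddings. They assume the asymptotics of X. Wang [W], which have order $\tau=3$, and bounds on four angular derivatives of the remainder.
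- Barbosa, de Lima and Girão [BLG] used spinors to study the causal character of $\mathbf m$ on the same spheres.
- Miao, Tam and Xie [MTX, Theorem 1.2(II)] extended the limit to Chruściel–Herzlich ends under suitable decay assumptions, and to higher dimensions when the embeddings exist. This is the strongest result I know. It too concerns only coordinate spheres.

McCormick [Mc] recently proved a limit theorem for a different quantity, the volume mass, on coordinate spheres satisfying a roundness condition. In the asymptotically flat case, convergence is known for coordinate spheres [FST], nearly round surfaces [SWW], and certain surfaces of revolution [FK].

### The new result

**Theorem 1.1.** *Let $(M^3,g)$ be AH of order $\tau>3/2$. Fix $\kappa>0$ and $3/2<s<\min(\tau,2)$. There are constants $R_0,C$ with the following property.*

*Let $\Omega\subset M$ be a smooth compact domain containing $M\setminus\{V>R_0\}$. Suppose that $\Sigma=\partial\Omega$ is connected and has principal curvatures at least $\kappa$. Put $R=\min_\Sigma V$. Then $\Sigma$ is a sphere with $K>-1$, and it has an isometric embedding $X:\Sigma\to\mathbb H$ such that*
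$$|\mathbf m(\Sigma,X)-\Upsilon|\le C R^{\frac32-s}+C\int_{M\setminus\Omega}V\,|\mathrm{Scal}_g+6|\,dv_g .$$
*The norm on the left is the Euclidean norm of $\mathbb R^4$.*

**Corollary 1.2.** *Let $\Omega_j$ be any exhaustion of such a manifold by smooth compact domains whose boundaries $\Sigma_j$ are connected and have principal curvatures at least $\kappa>0$.*

1. *There are isometric embeddings $X_j$ with $\mathbf m(\Sigma_j,X_j)\to\Upsilon$.*
2. *For arbitrary isometric embeddings $X_j$, the Minkowski square of $\mathbf m(\Sigma_j,X_j)$ tends to $\langle\Upsilon,\Upsilon\rangle$.*
3. *Suppose that $M$ is connected, complete, orientable and not isometric to $\mathbb H$, and that $\mathrm{Scal}_g\ge-6$. Then for large $j$ the vector $\mathbf m(\Sigma_j,X_j)$ is future timelike, for every isometric embedding $X_j$.*

The main advance is the class of surfaces. The hypothesis on $\Sigma_j$ does not refer to a chart. Neither $\max_{\Sigma_j}r/\min_{\Sigma_j}r$ nor the largest principal curvature needs to be bounded. In particular, every horospherically convex exhaustion ($\kappa=1$) is covered.

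In addition, the hypotheses on $g$ are exactly those used to define $\Upsilon$, and the conclusion fails at $\tau=3/2$ (Section 7). The theorem is three-dimensional, and I do not know whether the lower bound $\kappa$ can be dropped.

### Method

A Minkowski formula writes $\mathbf m$ as a flux of the Einstein tensor plus a term quadratic in the difference of the two second fundamental forms. Minkowski formulas were applied to quasilocal mass in [FST, CWY], and the Einstein flux formula of [H] was applied in [MTX].

The difficulty is to compare the two second fundamental forms uniformly in the size and shape of $\Sigma$. We change $b$ into $g$ one patch at a time, starting with the most distant patch. Each change is controlled by a version of Herglotz's rigidity formula with an error term (see [GS] for the exact formula in space forms). The embeddings are normalized by an extension lemma for approximate Killing spinors.

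## 2. Preliminaries

Decrease $\tau$ so that $3/2<s<\tau<2$, and write
$$\epsilon=V^{-\tau},\qquad W(x,y)=\cosh d(x,y)=-\langle x,y\rangle .$$
Only the end of $M$ matters, so we modify $g$ on a compact set and regard it as a metric on $\mathbb H$.

Constants in $\lesssim$, $\asymp$ and $O(\cdot)$ may depend on $g,\kappa,s,\tau$, but never on $\Sigma$. We always take $R$ sufficiently large. Distances and the balls $\mathbb B(x,\rho)$ refer to $b$, as do integrals with no indicated measure.

For a metric on $\mathbb H$, let $\gamma,\nu,A,d\mu$ be the induced metric, outward normal, second fundamental form and area form of $\Sigma$. A subscript $b$ refers to the hyperbolic metric. Comparing connections and unit conormals gives
$$A_g=(1+O(\epsilon))A_b+O(\epsilon),$$
where the first factor is a scalar. After decreasing $\kappa$, we may therefore assume
$$A_b>\kappa\gamma_b,\qquad 0<\kappa\le1 .$$
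By Hadamard's theorem in $\mathbb H$, the surface $\Sigma$ is a sphere bounding a convex body $D\ni o$.

### 2.1. Geometry of $\Sigma$

For $z\in D$, let $f=W(z,\cdot)$ and $u=\partial_{\nu_b}f\ge0$. Then
$$u\ge\kappa(f-1)\quad\text{on }\Sigma.\tag{2.1}$$
Indeed, on $\Sigma$ we have $\nabla(u-\kappa f)=(A_b-\kappa)\nabla f$. At a minimum of $u-\kappa f$ this forces $\nabla f=0$, so $u=\sqrt{f^2-1}\ge f-1$ there.

Taking $z=o$ gives $b(\partial_r,\nu_b)\ge\kappa/2$. Hence the radial projection $\theta:\Sigma\to S^2$ is a diffeomorphism, and
$$\gamma_b\asymp V^2\theta^*g_{S^2},\qquad\int_\Sigma V^{-2}\asymp1.\tag{2.2}$$
The law of cosines gives, for points with $r\ge1$,
$$W(x,y)\asymp\frac{V(x)}{V(y)}+\frac{V(y)}{V(x)}+V(x)V(y)|\theta(x)-\theta(y)|^2.\tag{2.3}$$

By (2.2), $1/V$ is a uniformly Lipschitz function of $\theta$ on $\Sigma$. So for a small fixed $c_0$, each patch
$$Q_x=\{y\in\Sigma:|\theta(y)-\theta(x)|<c_0/V(x)\},\qquad x\in\Sigma,$$
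has intrinsic diameter at most $1$ and is uniformly bi-Lipschitz to the unit disc. Fix $\ell=\ell(\kappa)\in(0,1/10)$ such that $\Sigma\cap\mathbb B(x,10\ell)\subset Q_x$ for all $x\in\Sigma$.

Put
$$k=\det A_b\ge\kappa^2,\qquad dm=k\,d\mu_b .$$
Then $m(Q_x)\asymp1$. For the upper bound, use the Klein model centered at $x$. On $\mathbb B(x,1)$, the measure $m$ is comparable to the Euclidean Gauss curvature measure of $\Sigma$, whose total mass is $4\pi$.

Apply (2.1) with $z\in\Sigma$. It shows that $\rho=d(z,\cdot)$ satisfies $|\nabla^\Sigma\rho|^2\le1-\kappa^2\tanh^2(\rho/2)$. Consequently there is $c_1=c_1(\kappa)>0$ such that
$$\text{a curve in }\Sigma\text{ of length}\le\ell+c_1\text{ has endpoints at distance}\le\ell-c_1.\tag{2.4}$$

Let $\mathcal P\subset\Sigma$ be a maximal $\ell$-separated set, and write $q\sim p$ if $d(p,q)\le2$. The patches $Q_p$, $p\in\mathcal P$, cover $\Sigma$ with bounded overlap. Choose $0\le\chi_p\in C_c^\infty(\mathbb B(p,3\ell))$ with uniform $C^2$ bounds, such that $\sum\chi_p\le1$, with equality on the $\ell$-neighborhood $U$ of $\Sigma$. Sums over $p$ or $q$ always range over $\mathcal P$.

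**Lemma 2.1.** *For $a\ge2$ and $q\in\mathcal P$,*
$$\#\{p:V(p)\le a\}\lesssim a^2,\qquad\sum_{a\le V(p)<2a}\frac1{W(p,q)}\lesssim\frac{a\log a}{V(q)}.$$

*Proof.* By comparison of volumes, a ball $\{W(z,\cdot)\le t\}$ contains $O(t^2)$ points of $\mathcal P$. This gives the first bound.

Suppose $V(p)\le2a$ and $W(p,q)\le w$. The vector $z=o/(2a)+q/w$ satisfies $-\langle p,z\rangle\le2$ and $-\langle z,z\rangle\ge V(q)/(aw)$. Normalizing $z$, we see that there are $O(aw/V(q))$ such points $p$.

When $a\le V(p)<2a$, we have $V(q)/(4a)\le W(p,q)\le4aV(q)$. Sum over the $O(\log a)$ dyadic values of $w$ in this range. ∎

### 2.2. Second fundamental forms

Call a metric $h$ *admissible* if $h=g$, or if $h=b+\sum_pt_p\chi_pE$ with all $t_p\in[0,1]$. Admissible metrics satisfy the decay bounds in (1.1) uniformly. For such an $h$, the tensor
$$G=\mathrm{Ric}_h-\tfrac12(\mathrm{Scal}_h+2)h$$
is divergence free and $O(\epsilon)$, and $\operatorname{tr}G=-\frac12(\mathrm{Scal}_h+6)$.

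For symmetric forms on $T\Sigma$, put
$$[S,S']=\det(S+S')-\det S-\det S'.$$
Determinants refer to $\gamma_b$ unless a subscript $\gamma$ is shown. Write $S=O_A(t)$ if $|S(v,v)|\lesssim tA_b(v,v)$ for all $v$. If $S=O_A(t)$ and $S'=O_A(t')$, then
$$|S|\lesssim kt,\qquad|[S,S']|\lesssim ktt'.$$

We have $A-A_b=O_A(\epsilon)$. The Gauss equation gives
$$K+1=\det\nolimits_\gamma A-G(\nu,\nu)=(1+O(\epsilon))k>0 .$$

We use the hyperbolic Weyl theorem in its standard form [P]; see also [LW]. *A smooth metric on $S^2$ with $K>-1$ has a smooth, strictly convex isometric embedding in $\mathbb H$, unique up to isometry. Its second fundamental form depends continuously on the metric in the smooth topology.* The last assertion follows from uniqueness and the a priori estimates.

Let $X$ be this embedding of $(\Sigma,\gamma)$. Let $N$ be its outward normal and $P>0$ its second fundamental form. Put
$$B=P-A,\qquad T=(\operatorname{tr}_\gamma B)\gamma-B.$$
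Then $\langle T,S\rangle_\gamma=[B,S]_\gamma$. The Codazzi and Gauss equations give
$$\operatorname{div}_\gamma T=G(\nu,\cdot)|_{T\Sigma},\qquad[B,P]_\gamma=\det\nolimits_\gamma B-G(\nu,\nu).\tag{2.5}$$

For positive forms, let $\delta(P_1,P_2)$ be the least $\delta\ge0$ such that $e^{-\delta}P_1\le P_2\le e^\delta P_1$. This satisfies the triangle inequality. For an admissible metric, define
$$\delta=\delta(P,A_b),\qquad\mathcal E=k(\cosh\delta-1),\qquad\lambda=k(e^\delta-1+\epsilon),$$
$$L(p)=\int_{Q_p}\lambda,\qquad\mathcal N^2=\sum_pV(p)L(p)^2 .$$
These quantities do not depend on the choice of $X$, and $\epsilon(p)\lesssim L(p)\le\mathcal N$. Our main task is to show that $\mathcal N$ is small for $h=g$.

Since $B=O_A(\lambda/k)$ and $\det B=\det P-\det A-[A,B]$, we have
$$|B|+|\det B|\lesssim\lambda,\qquad\det B=\det(P-A_b)+O(\epsilon\lambda).\tag{2.6}$$

Now take two admissible metrics, and let $F=\Sigma\cap\operatorname{supp}(h_1-h_2)$. The eigenvalues of $P_2$ relative to $P_1$ are $e^{a\pm t}$, with $t\ge0$ and $|a|\lesssim\epsilon1_F$. Thus $\delta(P_1,P_2)=|a|+t$, and
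$$-\det(P_1-P_2)=2\sqrt{\det P_1\det P_2}\,(\cosh t-\cosh a).$$
With $\mathcal E_{12}=k(\cosh\delta(P_1,P_2)-1)$, this gives
$$-\det(P_1-P_2)\ge c\,\mathcal E_{12}-Ck\epsilon^21_F,\qquad|\det(P_1-P_2)|\lesssim\mathcal E_{12}+k\epsilon^21_F.\tag{2.7}$$
Taking $h_2=b$ and using (2.6), we obtain in particular
$$-\det B\ge c\,\mathcal E-C\epsilon\lambda,\qquad|\det B|\lesssim\mathcal E+\epsilon\lambda.\tag{2.8}$$

### 2.3. Spinors and frames

Identify $\mathbb R^{3,1}$ with the Hermitian $2\times2$ matrices, so that $\det x=-\langle x,x\rangle$ and $o=I$. The spinor bundle of $\mathbb H$ is $\mathbb H\times\mathbb C^2$, with metric $(\xi,\xi')_x=\xi^*x\xi'$. Norms of spinors, operator norms, and adjoints $\alpha^\dagger=x^{-1}\alpha^*x$ refer to this metric. Note that
$$|\xi|_x\le e^{d(x,y)/2}|\xi|_y.$$

For $v\in T_x\mathbb H$, the endomorphism $\mathbf c_b(v)=x^{-1}v$ is self-adjoint and traceless, and its square is $|v|^2$. We orient $\mathbb H$ so that $\mathbf c_b(e_1)\mathbf c_b(e_2)\mathbf c_b(e_3)=\mathrm i$ on positive orthonormal frames. The spin connection is $d+\frac12\mathbf c_b$. So the constant spinors are the imaginary Killing spinors used in [W, CH].

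For admissible $h$, let $J:(T\mathbb H,h)\to(T\mathbb H,b)$ be the positive symmetric isometry, and put $\mathbf c(v)=\mathbf c_b(Jv)$. Let $\nabla$ be the resulting spin connection of $h$ on the same bundle. Write
$$\hat\nabla=\nabla-\tfrac12\mathbf c=d+\omega,\qquad|\omega|\lesssim\epsilon .$$
The curvature of $\hat\nabla$ is the spin lift of the difference between the curvature tensor of $h$ and that of constant curvature $-1$. In dimension three, this difference corresponds to $-G$ under the Hodge star. Hence
$$(d\omega+\omega\wedge\omega)|_\Sigma=-\tfrac{\mathrm i}2\,\mathbf c(G\nu)\,d\mu.\tag{2.9}$$

Compose $X$ with a reflection if necessary, so that the isometry $v+t\nu\mapsto dX(v)+tN$ preserves orientation. Since $\Sigma$ is simply connected, there is a smooth map $\Phi:\Sigma\to SL_2(\mathbb C)$ with
$$X(x)=\Phi^*x\Phi,\qquad dX(v)=\Phi^*(Jv)\Phi,\qquad N=\Phi^*(J\nu)\Phi .$$
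Under this identification, the two ambient connections differ in the direction $v$ by the rotation $\nu\mapsto Bv$, $w\mapsto-B(v,w)\nu$. Its spin lift is $\beta(v)=\frac12\mathbf c(Bv)\mathbf c(\nu)$. Pulling back constant spinors by $X$ therefore gives
$$d\Phi=-\alpha\Phi,\qquad\alpha=\omega+\beta,\qquad|\alpha|\lesssim\lambda.\tag{2.10}$$
Composing $X$ with an orientation-preserving isometry multiplies $\Phi$ on the right by a constant element of $SL_2(\mathbb C)$.

To a vector $z\in\mathbb R^{3,1}$ we associate
$$f=-\langle z,X\rangle,\qquad u=-\langle z,N\rangle,\qquad Z=\nabla^\gamma f+u\nu .$$
These satisfy
$$\nabla^2_\gamma f=f\gamma-uP.\tag{2.11}$$
If $z\in\mathbb H$, then $f^2-|Z|_h^2=1$. In that case the map $\sigma=(\Phi^*)^{-1}z\Phi^{-1}:\Sigma\to\mathbb H$ equals $fx-JZ$, and so
$$x^{-1}\sigma=f-\mathbf c(Z),\qquad\sigma^{-1}x=f+\mathbf c(Z),\qquad d\sigma=\alpha^*\sigma+\sigma\alpha.\tag{2.12}$$

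## 3. Two integral formulas

**Lemma 3.1.** *For every $z\in\mathbb R^{3,1}$,*
$$\int_\Sigma(H_0-H)f\,d\mu=\int_\Sigma u\det\nolimits_\gamma B\,d\mu-\int_\Sigma G(\nu,Z)\,d\mu .$$

*Proof.* Pair (2.11) with $T$, integrate by parts, and use (2.5). ∎

The next lemma is the Herglotz formula with an error term. The essential point is that the error is supported where the two metrics differ.

**Lemma 3.2.** *Let $h_1,h_2$ be admissible, and let $F=\Sigma\cap\operatorname{supp}(h_1-h_2)$. For $j=1,2$, let $f_j,u_j$ be associated with the embedding $X_j$ and a point $z_j\in\mathbb H$. If $u_j\gtrsim f_j$ on $\Sigma$, then*
$$\int_\Sigma f_1f_2\,\delta(P_1,P_2)^2\,dm\lesssim\mathcal R:=\int_Ff_1f_2\,\epsilon\,(\lambda_1+\lambda_2).$$

*Proof.* Put $a_1=f_2u_1$, $a_2=f_1u_2$ and $\Delta=P_1-P_2$. Write $d\mu_j=\rho_j\,d\mu_b$. Every pointwise $O$-term below vanishes off $F$.

*Step 1: integration by parts.* We have $\nabla^{\gamma_j}_vw=\nabla^{h_j}_vw+A_j(v,w)\nu_j$. So the two Hessians of a function $f$ on $\Sigma$ differ by $O_A(\epsilon|df|)$. By (2.11), for either $j$, the symmetrized $\gamma_j$-derivative of $f_1df_2-f_2df_1$ is
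$$a_1P_1-a_2P_2+O_A(\epsilon f_1f_2).$$
Pair this with $T_j$ and integrate. Use (2.5) together with
$$a_1P_1-a_2P_2=(a_1-a_2)P_1+a_2\Delta=(a_1-a_2)P_2+a_1\Delta .$$
The result is
$$\int_\Sigma\rho_j^{-1}I_j=-\int_\Sigma G_j(\nu_j,f_1Z_2-f_2Z_1)\,d\mu_j+O(\mathcal R),\tag{3.1}$$
where
$$I_1=(a_1-a_2)\det B_1+a_2[B_1,\Delta],\qquad I_2=(a_1-a_2)\det B_2+a_1[B_2,\Delta].$$

*Step 2: the two fluxes in (3.1) differ by $O(\mathcal R)$.* Let
$$Y=\sigma_2^{-1}\sigma_1=(f_2+\mathbf c_2(Z_2))(f_1-\mathbf c_1(Z_1)).$$
By (2.12),
$$dY=Y\alpha_1-\alpha_2Y+(\sigma_2^{-1}x)(\alpha_1-\alpha_2)^\dagger(x^{-1}\sigma_1).$$
Thus $|Y|\lesssim f_1f_2$ and $|dY|\lesssim f_1f_2(\lambda_1+\lambda_2)$.

The trace of a product of three Clifford matrices is purely imaginary. So by (2.9), the right side of (3.1) equals
$$\operatorname{Im}\int_\Sigma\operatorname{tr}\big((d\omega_j+\omega_j\wedge\omega_j)Y\big)+O(\mathcal R).$$
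By Stokes' theorem, the difference of these expressions for $j=1,2$ is
$$\operatorname{Im}\int_\Sigma\operatorname{tr}\big((\omega_1-\omega_2)\wedge dY\big)+O(\mathcal R)=O(\mathcal R).$$

*Step 3: subtraction.* Since $\Delta=B_1-B_2+O_A(\epsilon)$, we have, up to errors $O(\epsilon(\lambda_1+\lambda_2))$,
$$[B_1,\Delta]=\det B_1-\det B_2+\det\Delta,\qquad[B_2,\Delta]=\det B_1-\det B_2-\det\Delta .$$
It follows that
$$I_1-I_2=(a_1+a_2)\det\Delta+O(f_1f_2\epsilon(\lambda_1+\lambda_2)).$$
By (2.6), also $|I_j|\lesssim f_1f_2(\lambda_1+\lambda_2+|\det\Delta|)$. Finally, $\rho_1/\rho_2=1+O(\epsilon)$.

Subtracting the two identities (3.1) therefore gives
$$\int_\Sigma\rho_1^{-1}(a_1+a_2)(-\det\Delta)\le C\mathcal R+C\int_F\epsilon f_1f_2|\det\Delta| .$$
By hypothesis, $a_1+a_2\asymp f_1f_2$. Apply (2.7) and note that $k\epsilon^2\le\epsilon\lambda_1$. Since $\epsilon\le R^{-\tau}$ is small, we can absorb the term involving $\mathcal E_{12}$ on the right. We get $\int_\Sigma f_1f_2\mathcal E_{12}\lesssim\mathcal R$, which proves the lemma. ∎

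## 4. Extending approximate Killing spinors

For a smooth spinor $\psi:\Sigma\to\mathbb C^2$, put
$$\mathfrak n(\psi)^2=\sum_p\Big(\int_{Q_p}|d\psi|\Big)^2 .$$

**Lemma 4.1.** *There is a linear map sending $\psi$ to a smooth spinor $\phi$ on $D$ such that*
$$\|d\phi\|_{L^2(D)}+\sup_D|d\phi|+\sup_{x\in D}\frac{|\phi(x)-\phi(o)|_x}{V(x)^{1/2}}+\|\phi-\psi\|_{L^2(\Sigma)}\lesssim\mathfrak n(\psi).$$

*Proof.* Everything in this proof refers to $b$. Write $\mathfrak n=\mathfrak n(\psi)$, and $\mathbf c_j=\mathbf c_b(e_j)$ in an orthonormal frame. Let $\|\cdot\|$ denote the $L^2(\mathbb H)$ norm.

*Step 1: a spectral gap.* For compactly supported spinors $\phi$ and spinor-valued 1-forms $S$,
$$\|d\phi\|^2=\|\nabla\phi\|^2+\tfrac34\|\phi\|^2,\qquad\|dS\|^2+\|d^*S\|^2\ge\tfrac14\|S\|^2.\tag{4.1}$$
This is a case of the Matsushima–Murakami formula [MM], and we include the computation.

Write $d=d^\nabla-\frac12\Lambda$, where $\Lambda=\sum e^j\wedge\mathbf c_j$. The operator $\Lambda^*d^\nabla+d^\nabla\Lambda^*=\sum\mathbf c_j\nabla_j$ is skew-adjoint. Hence the cross terms vanish when the left sides of (4.1) are expanded. This gives the first identity. For the inequality, put $\xi_j=\mathbf c_jS(e_j)$ and note that
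$$|\Lambda S|^2=\sum_{i<j}|\xi_i+\xi_j|^2=|S|^2+\Big|\sum_j\xi_j\Big|^2 .$$
By a cutoff argument, the inequality holds for every smooth $S$ with $S,dS,d^*S\in L^2$.

*Step 2: construction.* Let $\psi_p\in\mathbb C^2$ be the mean of $\psi$ on $Q_p$, and put $\psi^\sharp=\sum\chi_p\psi_p$. The two-dimensional Sobolev–Poincaré inequality gives
$$\|\psi-\psi_p\|_{L^2(Q_p)}\lesssim\int_{Q_p}|d\psi|.$$
If the supports of $\chi_p$ and $\chi_q$ meet, then $Q_p\cap Q_q\supset\Sigma\cap\mathbb B(p,\ell)$. In that case $|\psi_p-\psi_q|_p\lesssim\int_{Q_p\cup Q_q}|d\psi|$. Since $\sum\chi_p=1$ on $U$, we conclude that
$$\|d\psi^\sharp\|_{L^2(U)}+\|\psi-\psi^\sharp\|_{L^2(\Sigma)}\lesssim\mathfrak n.\tag{4.2}$$

Choose a smooth cutoff $\zeta$, with $|d\zeta|\lesssim1$, that equals $1$ within distance $\ell/3$ of $D$ and vanishes beyond distance $2\ell/3$. Put $\Theta=\psi^\sharp d\zeta$. Then $\|d\Theta\|\lesssim\mathfrak n$.

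By (4.1), there is a unique $\phi\in H^1(\mathbb H)$ minimizing $\|\Theta-d\phi\|$. It depends linearly on $\psi$, and it is smooth by elliptic regularity. The form $S=\Theta-d\phi$ satisfies $d^*S=0$ and $dS=d\Theta$. Hence $\|S\|\lesssim\mathfrak n$ by (4.1).

*Step 3: interior bounds.* Within distance $\ell/3$ of $D$ we have $d\phi=-S$ and $dS=d^*S=0$. This bounds $\|d\phi\|_{L^2(D)}$. Interior elliptic estimates, which are uniform by homogeneity, give $\sup_D|d\phi|\lesssim\mathfrak n$. Integrating along the segment from $o$ to $x\in D$ gives
$$|\phi(x)-\phi(o)|_x\lesssim\mathfrak n\int_0^{r(x)}e^{(r(x)-t)/2}dt\lesssim\mathfrak n\,V(x)^{1/2}.$$

*Step 4: the boundary value.* Outside $D$, put $\phi'=\phi-\zeta\psi^\sharp\in H^1$. Then $d\phi'=-S-\zeta\,d\psi^\sharp$, which has $L^2$ norm $O(\mathfrak n)$. Moreover,
$$\operatorname{div}(|\phi'|^2\partial_r)\ge(2\coth r-1)|\phi'|^2-2|\phi'||d\phi'|\ge-|d\phi'|^2 .$$
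Integrate this over $\mathbb H\setminus D$. The flux at infinity tends to zero along a sequence of spheres, because $\phi'\in L^2$. We obtain
$$\int_\Sigma|\phi'|^2\,b(\partial_r,\nu_b)\lesssim\mathfrak n^2.$$
Since $b(\partial_r,\nu_b)\ge\kappa/2$, this and (4.2) finish the proof. ∎

## 5. Normalizing the embedding

**Proposition 5.1.** *There is $\eta_0>0$ such that, for every admissible metric with $\mathcal N\le\eta_0$, the embedding $X$ and its lift $\Phi$ can be chosen with the following properties.*

**(a)** *Let $\xi\in\mathbb C^2$ with $\xi^*\xi=1$. The spinor $\psi=\Phi\xi$ satisfies $|\psi|\lesssim V^{1/2}$, and its extension $\phi$ from Lemma 4.1 satisfies*
$$\|d\phi\|_{L^2(D)}+\|\phi-\psi\|_{L^2(\Sigma)}+\sup_DV^{-1/2}|\phi-\xi|\lesssim\mathcal N .$$

**(b)** *For $z=o$, we have $u\asymp f\asymp V$ on $\Sigma$.*

**(c)** *For each $p\in\mathcal P$, there is $z\in\mathbb H$ for which $u\asymp f\asymp W(p,\cdot)$ on $\Sigma$.*

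**(d)** *For each $p\in\mathcal P$, we have $\int_{Q_p}\mathcal E\lesssim\sum_{q\sim p}L(q)^2$.*

*Proof of (a).* Extend the two columns of $\Phi$ by Lemma 4.1, obtaining a matrix function $\Psi$ on $D$. For $\xi\ne0$, let $\psi=\Phi\xi$ and $M_\xi=\max_\Sigma V^{-1/2}|\psi|$. By (2.10), $\mathfrak n(\psi)\lesssim M_\xi\mathcal N$.

The function $\log|\psi|^2=\log(\xi^*X\xi)$ is 1-Lipschitz for $\gamma$. Hence $\sup_{Q_p}|\psi|\lesssim\|\psi\|_{L^2(Q_p)}$. Lemma 4.1 now gives
$$M_\xi\lesssim|\Psi(o)\xi|_o+M_\xi\mathcal N .$$
For small $\eta_0$, it follows that $M_\xi\lesssim|\Psi(o)\xi|_o$. In particular, $\Psi(o)$ is invertible.

Multiply $\Phi$, and hence $\Psi$, on the right by an element of $SL_2(\mathbb C)$ to arrange
$$\Psi(o)=aI,\qquad\operatorname{Re}a\ge0.$$
The columns of $\Phi$ and $\Psi$ now have norm $O(|a|V^{1/2})$, and the columns of $\Phi$ have $\mathfrak n=O(|a|\mathcal N)$. We measure these matrices by the norms of their columns.

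Since $\det x=1$, we have $|\det(\xi_1,\xi_2)|\le|\xi_1|_x|\xi_2|_x$. Compare $\det\Psi(o)=a^2$ with $\det\Phi=1$ along each ray from $o$, and average over $S^2$ using (2.2). This gives
$$|a^2-1|\lesssim|a|\int_\Sigma V^{-3/2}|\Phi-\Psi|+|a|\int_D\frac{V^{1/2}|d\Psi|}{\sinh^2r}\lesssim|a|^2\mathcal N .$$
In the last inequality we used the pointwise bound on $d\Psi$ where $r\le1$, and Cauchy–Schwarz elsewhere. Thus $|a-1|\lesssim\mathcal N$, and (a) follows from Lemma 4.1.

*Proof of (b) and (c).* Let $D'$ be the convex body bounded by $X(\Sigma)$. We write $f_z,u_z$ to show the dependence on $z$.

*Step 1: $f_o\asymp V$ and $o\in D'$.* We have $f_o=\frac12\operatorname{tr}(\Phi^*x\Phi)$ and $u_o=\frac12\operatorname{tr}(\Phi^*(J\nu)\Phi)$. By (a),
$$\int_{Q_p}\big(|f_o-V|+|u_o-\partial_{\nu_b}V|\big)\lesssim(\mathcal N+R^{-\tau})V(p).$$
Since $\log f_o$ is uniformly Lipschitz, this implies $f_o\asymp V$. Together with (2.1) and (2.2), it also gives
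$$\int_\Sigma\frac{u_o}{(f_o^2-1)^{3/2}}\,d\mu\ge c-C(\mathcal N+R^{-\tau})>0 .$$
This integral is the flux through $\partial D'$ of $\sinh^{-2}r\,\partial_r$, a field that is divergence free away from $o$. Hence $o\in D'$.

*Step 2: local distances are almost preserved.* Fix $x\in\Sigma$, and take $z=X(x)$ in (2.12). For $y\in Q_x$,
$$d(\sigma(y),y)=d(X(x),X(y))\lesssim1,$$
and so $|d\sigma|\lesssim\lambda$ on $Q_x$. By the Poincaré inequality, there is $\bar\sigma\in\mathbb H$ with $\int_{Q_x}d(\sigma,\bar\sigma)\lesssim\mathcal N$.

The function $y\mapsto d(X(x),X(y))-d(\bar\sigma,y)$ therefore has $L^1(Q_x)$ norm $O(\mathcal N)$. It is uniformly Lipschitz, so it is pointwise $O(\mathcal N^{1/3})$. Its value at $x$ shows that $d(\bar\sigma,x)\lesssim\mathcal N^{1/3}$. Hence
$$|d(X(x),X(y))-d(x,y)|\lesssim\mathcal N^{1/3}\qquad(y\in Q_x).\tag{5.1}$$

*Step 3: $D'$ is uniformly convex at scale $\ell$.* Let $z\in D'$ satisfy $d(z,X(x))=\ell$. Let $z'$ be its foot point on the totally geodesic tangent plane at $X(x)$, and put $t=d(z,z')$.

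Nearest-point projection onto $D'$ is 1-Lipschitz. It maps the segment $[X(x),z']$ to a curve in $\partial D'$ of length at most $\ell$. This curve ends at a point $X(y)$ with $d(X(y),z)\le t$. For large $R$, its preimage in $\Sigma$ has $\gamma_b$-length at most $\ell+c_1$. By (2.4) and (5.1),
$$\ell-t\le d(X(x),X(y))\le\ell-c_1+C\mathcal N^{1/3}.$$
So $u_z(x)=\sinh t\ge c_1/2$ if $\eta_0$ is small.

The ratio $u_z(x)/\sinh d(z,X(x))$ is constant as $z$ moves along a ray from $X(x)$. By convexity of $D'$, we conclude that
$$u_z(x)\gtrsim f_z(x)\quad\text{whenever }z\in D'\text{ and }d(z,X(x))\ge\ell.\tag{5.2}$$
Taking $z=o$ proves (b).

*Step 4: other base points.* By (b), the map $\theta\circ X:\Sigma\to S^2$ is a diffeomorphism, and $\gamma\asymp V^2(\theta\circ X)^*g_{S^2}$. By (2.2), the map $\theta\circ X\circ\theta^{-1}$ is therefore uniformly bi-Lipschitz on $S^2$. So (2.3) gives
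$$W(X(x),X(y))\asymp W(x,y)\qquad(x,y\in\Sigma).$$

Let $z=X(p)+o/V(p)$. This vector is future timelike, with $-\langle z,z\rangle\asymp1$. Since $V\le2V(p)W(p,\cdot)$, we have $f_z\asymp W(p,\cdot)$.

Both terms of $u_z=u_{X(p)}+u_o/V(p)$ are nonnegative. Where $d(X(p),X(x))\ge\ell$, the first is $\gtrsim W(p,x)$ by (5.2). Elsewhere $W(p,x)\asymp1$, and the second is $\asymp1$. Normalizing $z$ proves (c).

*Proof of (d).* Consider the exact 2-form $\Xi=\frac12\,d\operatorname{Im}\operatorname{tr}(\Phi^*d\Phi)$. Take $z=o$, and note that $x^{-1}=V-\mathbf c_b(\nabla^bV)$. By (2.10) and (2.12),
$$\operatorname{tr}\big(d\Phi(v)^*d\Phi(w)\big)=\operatorname{tr}\Big(\alpha(v)^\dagger\big(V-\mathbf c_b(\nabla^bV)\big)\alpha(w)\big(f+\mathbf c(Z)\big)\Big).\tag{5.3}$$
The imaginary part of (5.3) is $\Xi(v,w)$.

If $\alpha$ is replaced by $\beta$, this imaginary part is an alternating form in $(Bv,Bw)$. Evaluate it on a positive orthonormal frame $(e_1,e_2,\nu)$, using $\mathbf c(e_1)\mathbf c(e_2)\mathbf c(\nu)=\mathrm i$. We find
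$$\Xi=\Big(\tfrac12\big(Vu+f\,dV(J\nu)\big)\det\nolimits_\gamma B+O(V^2\epsilon\lambda)\Big)d\mu .$$
The coefficient of $\det_\gamma B$ is $\asymp V^2$, by (b) and (2.1). So (2.8) gives
$$-\Xi\ge V^2(c\,\mathcal E-C\epsilon\lambda)\,d\mu_b.\tag{5.4}$$
Formula (5.3) also bounds the ordinary Hilbert–Schmidt norm: $|d\Phi|_{HS}\lesssim V\lambda$.

By Sard's theorem and the coarea formula, there is $\rho\in(\ell,2\ell)$ such that $\mathcal C=\Sigma\cap\partial\mathbb B(p,\rho)$ is a union of smooth closed curves with $\int_{\mathcal C}\lambda\lesssim L(p)$. Apply Stokes' theorem. On each curve, we may subtract from the factor $\Phi^*$ one of its values on that curve. This gives
$$\Big|\int_{\Sigma\cap\mathbb B(p,\rho)}\Xi\Big|\le\Big(\int_{\mathcal C}|d\Phi|_{HS}\Big)^2\lesssim V(p)^2L(p)^2 .$$
Since $\epsilon(p)\lesssim L(p)$, inequality (5.4) now yields $\int_{\Sigma\cap\mathbb B(p,\ell)}\mathcal E\lesssim L(p)^2$. The balls $\mathbb B(q,\ell)$ with $q\sim p$ cover $Q_p$, and (d) follows. ∎

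Write $\|\cdot\|_{Q_p}$ for the norm of $L^2(Q_p,m)$. Since $e^\delta-1\le\delta+2(\cosh\delta-1)$ and $m(Q_p)\asymp1$, part (d) has the following consequence. Whenever $\mathcal N\le\eta_0$,
$$L(p)\lesssim\|\delta\|_{Q_p}+V(p)^{-\tau}+\mathcal N\sum_{q\sim p}L(q).\tag{5.5}$$

## 6. The main estimate

**Proposition 6.1.** *For the metric $g$, we have $\mathcal N\lesssim R^{3/2-s}$.*

*Proof.* Enumerate $\mathcal P=\{p_1,\dots,p_n\}$ so that $V(p_1)\ge\dots\ge V(p_n)$. For $0\le t\le n$, put
$$h_t=b+\sum_{j=1}^n\min\{1,(t-j+1)_+\}\,\chi_{p_j}E .$$
Then $h_0=b$, and $h_n=g$ near $\Sigma$. A subscript $t$ refers to $h_t$.

The function $t\mapsto\mathcal N_t$ is continuous, and $\mathcal N_0\lesssim R^{3/2-\tau}$ by Lemma 2.1. Let $\eta\le\eta_0$ be a small constant, to be fixed below. We will prove:
$$\text{if }\mathcal N_t\le\eta\text{ on }[0,t_*],\text{ then }\mathcal N_t\le CR^{3/2-s}\text{ on }[0,t_*].\tag{6.1}$$
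For large $R$, the second bound is less than $\eta/2$. So (6.1) and continuity imply the proposition.

Assume the hypothesis of (6.1). Proposition 5.1 then applies to $h_t$ for all $t\le t_*$. The constants below are independent of $\eta$ and $t_*$.

*Step 1: an estimate on each patch.* Put $a(t)=V(p_{\lceil t\rceil})$ for $t>0$, and $a(0)=V(p_1)$. This function is nonincreasing. Define
$$w_t(q)=V(q)^{-\tau}+\frac{a(t)^{1-s}}{V(q)},\qquad\Gamma=\sup_{t\le t_*,\ q\in\mathcal P}\frac{L_t(q)}{w_t(q)}<\infty .$$

Let $j-1<t\le\min(j,t_*)$. On $\Sigma$, the difference $h_t-h_{j-1}$ is supported in $Q_{p_j}$. Also,
$$L_{j-1}(p_j)+L_t(p_j)\le4\Gamma\,V(p_j)^{-s}.$$
Apply Lemma 3.2 to $h_{j-1}$ and $h_t$, with the base points given by Proposition 5.1(c) for $p=p_j$. We obtain
$$\int_\Sigma W(p_j,\cdot)^2\,\delta(P_{j-1},P_t)^2\,dm\lesssim\Gamma\,V(p_j)^{-s-\tau}.$$
In particular, for every $q$,
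$$\|\delta(P_{j-1},P_t)\|_{Q_q}\lesssim\Gamma^{1/2}\,\frac{V(p_j)^{-(s+\tau)/2}}{W(p_j,q)} .$$

Add these estimates over the successive steps, using the triangle inequality for $\delta$. Since $(s+\tau)/2>s>1$, Lemma 2.1 gives
$$\|\delta_t\|_{Q_q}\lesssim\Gamma^{1/2}\sum_{V(p)\ge a(t)}\frac{V(p)^{-(s+\tau)/2}}{W(p,q)}\lesssim\Gamma^{1/2}\,\frac{a(t)^{1-s}}{V(q)} .$$

The weights $w_t$ are comparable at neighboring points. So (5.5) implies
$$\Gamma\lesssim\Gamma^{1/2}+1+\eta\Gamma.$$
For small $\eta$, this forces $\Gamma\lesssim1$. Thus, for all $t\le t_*$,
$$\|\delta_t\|_{Q_q}\lesssim\frac{a(t)^{1-s}}{V(q)},\qquad L_t(q)\lesssim w_t(q).\tag{6.2}$$

*Step 2: an estimate on each shell.* Fix $t\le t_*$. Let $a=2^iR$, with $i\ge0$, be such that the shell
$$\mathcal P_a=\{q\in\mathcal P:a\le V(q)<2a\}$$
is nonempty. Put $t'=\min\big(t,\#\{p:V(p)\ge a\}\big)$. Then $a(t')\ge a$, so (6.2) gives
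$$\|\delta_{t'}\|_{Q_q}\lesssim a^{-s}\quad(q\in\mathcal P_a),\qquad L_{t'}(p)\lesssim V(p)^{-s}\quad(V(p)<a).$$

On $\Sigma$, the difference $h_t-h_{t'}$ is supported in the patches $Q_p$ with $V(p)<a$. Apply Lemma 3.2 with both base points equal to $o$, as permitted by Proposition 5.1(b). This gives
$$\int_\Sigma V^2\delta(P_{t'},P_t)^2\,dm\lesssim\sum_{V(p)<a}V(p)^{2-\tau}\big(V(p)^{-s}+L_t(p)\big)\lesssim a^{4-\tau-s}+\mathcal N_t\,a^{5/2-\tau}.$$
The last inequality uses Lemma 2.1, Cauchy–Schwarz, and $s<\tau<2$.

Since $\#\mathcal P_a\lesssim a^2$, the triangle inequality for $\delta$ now gives
$$\sum_{q\in\mathcal P_a}V(q)\|\delta_t\|_{Q_q}^2\lesssim a^{3-2s}+\mathcal N_t\,a^{3/2-\tau}.$$
Both exponents are negative. Sum over the shells and use (5.5):
$$\mathcal N_t^2\lesssim R^{3-2s}+\mathcal N_tR^{3/2-\tau}+\eta^2\mathcal N_t^2 .$$
For a small fixed $\eta$, this implies (6.1). ∎

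## 7. Proof of the theorem, and sharpness

We use Herzlich's formula [H]: for linear $\mathsf f$,
$$8\pi\,\mathsf f(\Upsilon)=-\lim_{\rho\to\infty}\int_{r=\rho}G(\nabla^b\mathsf f,\nu)\,d\mu.\tag{7.1}$$
To recall its proof, cut off $g$ to a metric $g'$ that equals $b$ for $r\le\rho-1$ and equals $g$ near $r=\rho$. By the Bianchi identity, the flux in (7.1) is $-\frac12\int_{r\le\rho}\mathsf f(\mathrm{Scal}_{g'}+6)+O(e^{(3-2\tau)\rho})$. One then uses $\mathsf f(\mathrm{Scal}_{g'}+6)=\operatorname{div}_b\mathbb U(\mathsf f,g'-b)+O(V^{1-2\tau})$ on the annulus $\rho-1\le r\le\rho$.

**Proof of Theorem 1.1.** By Proposition 6.1, we may normalize the embedding for $h=g$ as in Proposition 5.1. Fix $\xi\in\mathbb C^2$ with $\xi^*\xi=1$, and put $\mathsf f(y)=\xi^*y\xi$. These functions span the dual of $\mathbb R^{3,1}$, so it suffices to estimate $\mathsf f(\mathbf m-\Upsilon)$. Let $\psi=\Phi\xi$, and let $\phi$ be its extension.

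For any spinor $\varphi$, define a vector field $Z_\varphi$ by $g(Z_\varphi,v)=(\varphi,\mathbf c(v)\varphi)$. When $f=\mathsf f\circ X$, the field $Z$ in Lemma 3.1 is $Z_\psi$.

By (2.8) and Proposition 5.1(b),(d),
$$\int_\Sigma|u\det\nolimits_\gamma B|\,d\mu\lesssim\int_\Sigma V(\mathcal E+\epsilon\lambda)\lesssim\mathcal N^2 .$$
By Proposition 5.1(a), Cauchy–Schwarz and (2.2),
$$\int_\Sigma|G|\,|Z_\psi-Z_\phi|\lesssim\int_\Sigma V^{1/2-\tau}|\psi-\phi|\lesssim\mathcal N .$$
Put $\mathcal G(\varphi)=\operatorname{div}_g\big(G(Z_\varphi,\cdot)\big)$. Lemma 3.1 and the divergence theorem give
$$8\pi\,\mathsf f(\mathbf m)=-\int_D\mathcal G(\phi)\,dv_g+O(\mathcal N).\tag{7.2}$$

Since $G$ is divergence free and $\nabla=d+\omega+\frac12\mathbf c$, we have, in a $g$-orthonormal frame,
$$\mathcal G(\varphi)=-\tfrac12(\mathrm{Scal}_g+6)|\varphi|^2+2\sum_{i,j}G_{ij}\operatorname{Re}\big(d\varphi(e_i)+\omega(e_i)\varphi,\ \mathbf c(e_j)\varphi\big).$$
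For the constant spinor $\xi$, this gives
$$|\mathcal G(\xi)|\lesssim V|\mathrm{Scal}_g+6|+V^{1-2\tau}.\tag{7.3}$$
The right side is integrable on $\mathbb H$, because $\tau>3/2$. On $D$, Proposition 5.1(a) gives
$$|\mathcal G(\phi)-\mathcal G(\xi)|\lesssim\mathcal N\big(V|\mathrm{Scal}_g+6|+V^{1-2\tau}\big)+V^{1/2-\tau}|d\phi| .$$
The integral of this over $D$ is $O(\mathcal N)$. So (7.2) also holds with $\xi$ in place of $\phi$.

Finally, $Z_\xi=\nabla^b\mathsf f+O(V^{1-\tau})$. Hence (7.1) says that
$$8\pi\,\mathsf f(\Upsilon)=-\int_{\mathbb H}\mathcal G(\xi)\,dv_g .$$
Subtracting, and using (7.3), we obtain
$$|\mathsf f(\mathbf m-\Upsilon)|\lesssim\mathcal N+R^{3-2\tau}+\int_{\mathbb H\setminus D}V|\mathrm{Scal}_g+6|\,dv_g .$$
Proposition 6.1 completes the proof. ∎

**Proof of Corollary 1.2.** Part (1) follows from Theorem 1.1 and (1.1). Changing the embedding transforms $\mathbf m$ by a Lorentz transformation that preserves time orientation. This gives (2). Under the hypotheses of (3), $M$ is spin, and the positive mass theorem of [CH] states that $\Upsilon$ is future timelike. The future timelike cone is open and is preserved by these transformations, so (3) follows from (1). ∎

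**The range $\tau>3/2$ is optimal.** We use the change of chart from [CH]. Put $\varphi=e^{-3r/2}$, and write the hyperbolic metric for large $r$ as
$$g=d\rho^2+\sinh^2\rho\,g_{S^2},\qquad\rho=r+\varphi .$$
Then (1.1) holds with $\tau=3/2$. We have $E=E_1\,dr^2+E_2\sinh^2r\,g_{S^2}$, where
$$E_1=2\varphi'+\varphi'^2,\qquad E_2=2\varphi\coth r+2\varphi^2+o(\varphi^2),$$
and the expansion can be differentiated. Therefore
$$\mathbb U(V,E)(\partial_r)=2V\big((E_1-E_2)\coth r-E_2'\big)+2E_2\sinh r=\big(\tfrac{33}2+o(1)\big)V\varphi^2 .$$
So (1.2) gives $\Upsilon^0=33/64$. But $g$ is hyperbolic, so $H_0=H$ and $\mathbf m=0$ on every coordinate sphere, for every choice of embedding.
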